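\documentclass[11pt]{article}

\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\def\les{\lesssim}

\begin{document}

\title{A Second Moment Proof of Gaussian Fluctuations for Parabolic Equations with Large Random Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Gu and Bal for the homogenization error of a parabolic equation with a large Gaussian or Poissonian potential in dimension $d=3$. We subtract a term affine in the potential from the Feynman-Kac formula and compute the second moment of the remainder exactly. Three elementary estimates on Brownian paths show that the remainder is negligible. No corrector, martingale or series expansion is needed. The proof allows any bounded initial condition and gives a rate for the remainder in $L^2$.
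\end{abstract}

\section{Introduction}

Homogenization describes the solution of an equation with rapidly varying random coefficients, to leading order, by a deterministic equation. The randomness reappears at the next order, and one would like to know its law. This paper concerns that question for the heat equation in $\R^3$ with the large imaginary potential $i\eps^{-1}V(x/\eps)$.

For potentials of order one, Gaussian fluctuations can be read off from the first iterates of an integral equation \cite{FOP,Bal08}. For a large potential all the iterates contribute to the limit. Homogenization has then been proved by diagrammatic expansions \cite{Bal10}, by correctors \cite{HPP} and by probabilistic representations \cite{GBweak}; see the survey \cite{BGreview}. Diagrams also identify the fluctuations for Gaussian potentials \cite{Bal10}, and they were recently used for a critical problem in $d=4$ \cite{GR}. Time-dependent potentials are studied in \cite{GRZ}.

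The main theorem of Gu and Bal \cite[Theorem 2.4]{GB} covers both Gaussian and Poissonian potentials in $d=3$. It states that the homogenization error, divided by $\eps^{1/2}$, converges in law to the solution of a heat equation with additive spatial white noise. Their proof is the only one we know. It combines the Kipnis-Varadhan decomposition \cite{KV}, the corrector estimates of \cite{GBweak}, a refinement of Mourrat's quantitative martingale central limit theorem \cite{Mourrat}, and Malliavin duality. Its longest step is an asymptotic independence property, proved in the Poissonian case by estimating a fourfold power series term by term.

We show that all these steps can be avoided. The Feynman-Kac formula writes the solution as a Brownian average of $e^{iX}$, with $X$ the integral of the potential along the path. We replace $e^{iX}$ by
\[
e^{-\frac12\sigma^2t}(1+iX),
\]
where $\sigma^2$ is the homogenization constant. On a single path the resulting error is of order one. But the errors on two independent paths are nearly orthogonal, so their average is small. Indeed, their inner product is an explicit expression in which every term is at least quadratic in quantities of size $\eps|\log\eps|$.

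Several ingredients come from earlier work. The linear approximation $v_\eps$ below appears in \cite{GB}. So does the computation of a second moment with two frozen Brownian paths, which is applied there after the martingale reduction. Characteristic functions of $X$ are used in \cite{GBinv}, which contains Lemma \ref{lem:kac} and a version of Lemma \ref{lem:self} without a rate. Moments and chaos expansions of the planar parabolic Anderson model are expressed through intersection local times in \cite{GX,GH}. Our Brownian estimates use classical methods: Kac's moment formula \cite{FP}, its usual application to intersection local times \cite{Chen}, and the dyadic splitting of Varadhan and Le Gall \cite{Varadhan,LeGall}. Our contribution is to estimate the whole remainder at once, through the identity \eqref{eq:identity}.

Section \ref{sec:setup} states the theorem, and Section \ref{sec:main} reduces it to two propositions, proved in Sections \ref{sec:remainder} and \ref{sec:limit}. The three Brownian estimates are proved in the Appendix. Only textbook facts are used without proof.

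We follow the notation of \cite{GB} where possible. The average over the potential is $\E$, while $\E_B,\E_W$ average over independent standard Brownian motions $B,W$ in $\R^3$ started at the origin. The heat kernel is $q_t(x)=(2\pi t)^{-3/2}e^{-|x|^2/2t}$, the Fourier transform is $\hat k(\xi)=\int k(x)e^{-i\xi\cdot x}dx$, and $\|\cdot\|_p$ is the norm of $L^p(\R^3)$. Integrals without a domain are over $\R^3$. We take $0<\eps\le\frac12$. The constant implied by $\les$ may depend on $t$, $\|f\|_\infty$ and the law of $V$, but not on $\eps$ or $x$.

\section{Problem setup and main result}
\label{sec:setup}

Let $V$ be a real, centered, stationary and jointly measurable random field on $\R^3$ with covariance $R(x)=\E\{V(x)V(0)\}$. For a bounded measurable $f$, consider
\begin{equation}
\partial_tu_\eps=\frac12\Delta u_\eps+\frac{i}{\eps}V(\frac{x}{\eps})u_\eps,\qquad u_\eps(0,\cdot)=f.
\end{equation}
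As in \cite{GB}, the solution is given by the Feynman-Kac formula, which after Brownian scaling reads
\begin{equation}
u_\eps(t,x)=\E_B\{f(x+\eps B_T)e^{iX_B}\},\qquad X_B=\eps\int_0^TV(\frac{x}{\eps}+B_s)ds,\qquad T=\frac{t}{\eps^2}.
\label{eq:FK}
\end{equation}
The homogenized solution and the homogenization constant are
\begin{equation}
u_{hom}(t,x)=e^{-\frac12\sigma^2t}\,\E_B\{f(x+B_t)\},\qquad \sigma^2=\frac{4}{(2\pi)^3}\int\frac{\hat R(\xi)}{|\xi|^2}d\xi.
\end{equation}

\subsection{Central limit theorem}

\begin{assumption}
\label{ass}
One of the following holds.
\begin{itemize}
\item $V$ is Gaussian, and $R$ is continuous and integrable.
\item $V$ is Poissonian: $V(x)=\int\varphi(x-y)(\omega(dy)-dy)$, where $\varphi$ is real, bounded and integrable, and $\omega$ is a Poisson point process of unit intensity. In this case $R(x)=\int\varphi(x+y)\varphi(y)dy$.
\end{itemize}
\end{assumption}

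In both cases $\hat R$ is nonnegative, continuous, bounded and integrable, so $\sigma^2<\infty$.

Let $\zeta$ be a real white noise on $\R^3$, and write $\zeta(k)$ for the Wiener integral of $k\in L^2$. The limiting equation is
\begin{equation}
\partial_tv=\frac12\Delta v-\frac12\sigma^2v+i\sqrt{\hat R(0)}\,u_{hom}\,\zeta,\qquad v(0,\cdot)=0.
\label{eq:spde}
\end{equation}
Its mild solution is
\begin{equation}
v(t,x)=i\sqrt{\hat R(0)}\,\zeta(k_{t,x}),\qquad k_{t,x}(y)=\int_0^te^{-\frac12\sigma^2s}q_s(x-y)u_{hom}(t-s,y)ds.
\end{equation}
This is well defined because $\|q_s\|_p\le s^{-\frac32(1-\frac1p)}$, and hence
\begin{equation}
\sup_x\|k_{t,x}\|_p\le\|f\|_\infty\int_0^t\|q_s\|_p\,ds<\infty\qquad\text{for }1\le p<3.
\label{eq:kernel}
\end{equation}

\begin{theorem}
\label{thm:main}
Under Assumption \ref{ass}, the following hold as $\eps\to0$.
\begin{enumerate}
\item The finite dimensional distributions of $\eps^{-\frac12}(u_\eps-u_{hom})$, indexed by $(t,x)\in\R_+\times\R^3$, converge to those of $v$.
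\item For every $t\ge0$ and $\psi\in L^1(\R^3)$, we have the convergence in law
\[
\int\frac{u_\eps(t,x)-u_{hom}(t,x)}{\eps^{\frac12}}\psi(x)dx\Rightarrow\int v(t,x)\psi(x)dx.
\]
\end{enumerate}
\end{theorem}

\subsection{Remarks on the result}

Theorem \ref{thm:main} contains \cite[Theorem 2.4]{GB}. There it is assumed in addition that $f,\psi\in\C_c^\infty$ and $\hat R(0)>0$, that $R$ decays faster than any power in the Gaussian case, and that $\varphi$ is continuous with compact support in the Poissonian case. We do not assume the homogenization result $u_\eps\to u_{hom}$; it follows from the proof.

The dimension matters in two ways. Brownian motion is transient, which makes $\sigma^2$ finite, and its Green's function is locally square integrable, which gives \eqref{eq:kernel} and Lemma \ref{lem:mutual}. The corrector expansions for $d\ge4$ in \cite{GB} are separate results, and we do not discuss them.

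\section{Proof of the main theorem}
\label{sec:main}

For $k\in L^1$ let $\zeta_\eps(k)=\eps^{-\frac32}\int k(y)V(y/\eps)dy$, and define
\[
v_\eps(t,x)=i\zeta_\eps(k_{t,x}).
\]
Thus $v_\eps$ solves \eqref{eq:spde} with $\sqrt{\hat R(0)}\,\zeta$ replaced by $\eps^{-\frac32}V(\cdot/\eps)$. The first proposition compares the error with $v_\eps$. The second is a central limit theorem for linear functionals of $V$.

\begin{proposition}
\label{prop:remainder}
For every $t\ge0$,
\[
\sup_x\E\{|u_\eps(t,x)-u_{hom}(t,x)-\eps^{\frac12}v_\eps(t,x)|^2\}\les\eps^2|\log\eps|^2.
\]
\end{proposition}

\begin{proposition}
\label{prop:limit}
For every real $k\in L^1\cap L^{5/2}$, we have $\zeta_\eps(k)\Rightarrow\sqrt{\hat R(0)}\,\zeta(k)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:remainder}, the $L^2(\Omega)$ norm of $\eps^{-\frac12}(u_\eps-u_{hom})-v_\eps$ is $O(\eps^{\frac12}|\log\eps|)$ uniformly in $x$. By Minkowski's inequality, the same holds for its integral against $\psi$. It therefore suffices to prove both statements for $v_\eps$.

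By linearity and the Cram\'er-Wold device, Proposition \ref{prop:limit} holds jointly for any finite family of real or complex kernels in $L^1\cap L^{5/2}$. The first statement follows by taking the kernels $k_{t_j,x_j}$. The second follows, by Fubini's theorem, by taking the kernel $\int k_{t,x}\psi(x)dx$. All these kernels lie in $L^1\cap L^{5/2}$ by \eqref{eq:kernel}.
\end{proof}

In the Poissonian case, both propositions use Campbell's formulas \cite[Chapter 3]{Kingman}: for real $g,\tilde g\in L^1\cap L^2$, the centered variable $I(g)=\int g(y)(\omega(dy)-dy)$ satisfies
\begin{equation}
\E\{I(g)I(\tilde g)\}=\int g\tilde g\,dy,\qquad \E\{e^{iI(g)}\}=\exp\int(e^{ig}-1-ig)dy.
\label{eq:campbell}
\end{equation}
The exponential is $1$-Lipschitz on $\{\operatorname{Re}z\le0\}$, and $|e^{ia}-1-ia+\frac12a^2|\le\min(a^2,|a|^3)$ for real $a$. Hence
\begin{equation}
\big|\E\{e^{iI(g)}\}-e^{-\frac12\E\{I(g)^2\}}\big|\le\int|g|^pdy\qquad\text{for }2\le p\le3.
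\label{eq:nearGauss}
\end{equation}

\section{The remainder, proof of Proposition \ref{prop:remainder}}
\label{sec:remainder}

Fix $t>0$ and $x$, and set
\[
\beta=e^{-\frac12\sigma^2t},\qquad \Gamma_B=e^{iX_B}-\beta(1+iX_B).
\]
By Brownian scaling and the Markov property, $\beta\E_B\{f(x+\eps B_T)\}=u_{hom}(t,x)$ and
\[
\beta\E_B\{f(x+\eps B_T)X_B\}=\frac1\eps\int_0^t\!\!\int q_s(x-y)V(\frac y\eps)e^{-\frac12\sigma^2s}u_{hom}(t-s,y)dyds=\eps^{\frac12}\zeta_\eps(k_{t,x}).
\]
By \eqref{eq:FK}, the remainder $u_\eps-u_{hom}-\eps^{\frac12}v_\eps$ is thus equal to $\E_B\{f(x+\eps B_T)\Gamma_B\}$. Its second moment is
\[
\E_B\E_W\big\{f(x+\eps B_T)\overline{f(x+\eps W_T)}\,\E\{\Gamma_B\overline{\Gamma_W}\}\big\},
\]
where Fubini's theorem applies because $\E\{X_B^2\}\le\eps^2T^2R(0)$ for every path. It is enough to prove
\begin{equation}
\E_B\E_W\big|\E\{\Gamma_B\overline{\Gamma_W}\}\big|\les\eps^2|\log\eps|^2.
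\label{eq:goal}
\end{equation}

\subsection{Two small quantities}

Freeze $B$ and $W$. In the Gaussian case $(X_B,X_W)$ is a centered Gaussian vector. In the Poissonian case $X_B=I(g_B)$ with $g_B(y)=\eps\int_0^T\varphi(\frac x\eps+B_s-y)ds$, and Lemma \ref{lem:kac} gives
\begin{equation}
\E_B\int|g_B|^ndy\les\eps^nT\les\eps^{n-2},\qquad n=3,4.
\label{eq:g}
\end{equation}

The first small quantity is the overlap of the two paths. Let $\rho=|R|$ in the Gaussian case and $\rho(z)=\int|\varphi(z+y)\varphi(y)|dy$ in the Poissonian case, and put
\[
J=\eps^2\int_0^T\!\!\int_0^T\rho(B_s-W_r)dsdr.
\]
Then $|\E\{X_BX_W\}|\le J$, and in the Poissonian case $\int|g_Bg_W|dy\le J$. Since $\rho$ is integrable, Lemma \ref{lem:mutual} gives
\begin{equation}
\E_B\E_W\{J^2\}\les\eps^4T\les\eps^2.
\label{eq:J}
\end{equation}

The second small quantity is
\[
\delta_B=|\alpha_B-\beta|,\qquad\text{where }\alpha_B=\E\{e^{iX_B}\}.
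\]
We have $\frac12\E\{X_B^2\}=\eps^2A_T$ with $A_T=\int_0^T\int_0^sR(B_s-B_r)drds$. In the Gaussian case it follows that $\delta_B\le\eps^2|A_T-\frac12\sigma^2T|$. By \eqref{eq:nearGauss}, the same bound holds in the Poissonian case with $\int|g_B|^3dy$ added on the right. Lemma \ref{lem:self} and \eqref{eq:g} therefore give
\begin{equation}
\E_B\{\delta_B\}\les\eps|\log\eps|.
\label{eq:delta}
\end{equation}
Since $\delta_B$ and $\delta_W$ are independent and at most $2$, the Cauchy-Schwarz inequality also gives
\begin{equation}
\E_B\E_W\{\delta_B\delta_WJ\}\le\E_B\{\delta_B^2\}\,(\E_B\E_W\{J^2\})^{\frac12}\les\eps^2|\log\eps|.
\label{eq:mixed}
\end{equation}

\subsection{An exact decomposition}

For real $\theta$, the Gaussian characteristic function and \eqref{eq:campbell} yield
\begin{equation}
\E\{e^{iX_B-i\theta X_W}\}=\alpha_B\,\E\{e^{-i\theta X_W}\}\,e^{K(\theta)},
\label{eq:joint}
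\end{equation}
where
\[
K(\theta)=\begin{cases}\theta\,\E\{X_BX_W\}&\text{in the Gaussian case,}\\[2pt] \int(e^{ig_B}-1)(e^{-i\theta g_W}-1)dy&\text{in the Poissonian case.}\end{cases}
\]
Put $\kappa=K(1)$. In both cases $|\kappa|\le J$. Evaluating \eqref{eq:joint} at $\theta=1$, and differentiating it at $\theta=0$, we get
\[
\E\{e^{iX_B-iX_W}\}=\alpha_B\overline{\alpha_W}e^{\kappa},\qquad m_{BW}:=\E\{-iX_We^{iX_B}\}=\alpha_BK'(0).
\]
Multiplying out $\Gamma_B\overline{\Gamma_W}$ and using $\E\{X_B\}=\E\{X_W\}=0$, we obtain
\begin{equation}
\E\{\Gamma_B\overline{\Gamma_W}\}=P_0+P_1+P_2,
\label{eq:identity}
\end{equation}
with
\begin{align*}
P_0&=(\alpha_B-\beta)(\overline{\alpha_W}-\beta),\\
P_1&=\alpha_B\overline{\alpha_W}\,\kappa-\beta m_{BW}-\beta\,\overline{m_{WB}}+\beta^2\E\{X_BX_W\},\\
P_2&=\alpha_B\overline{\alpha_W}\,(e^\kappa-1-\kappa).
\end{align*}

By \eqref{eq:delta}, $\E_B\E_W|P_0|=(\E_B\{\delta_B\})^2\les\eps^2|\log\eps|^2$.

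For $P_2$, Taylor's formula gives
\[
P_2=\kappa^2\int_0^1(1-s)\,\alpha_B\overline{\alpha_W}e^{s\kappa}ds.
\]
The modulus of $\alpha_B\overline{\alpha_W}e^{s\kappa}$ is monotone in $s$. It is at most $1$ at $s=0$, and also at $s=1$, where it equals $|\E\{e^{iX_B-iX_W}\}|$. Hence $|P_2|\le\frac12J^2$, and $\E_B\E_W|P_2|\les\eps^2$ by \eqref{eq:J}.

It remains to bound $P_1$, which factorizes in both cases.

\subsection{Gaussian case}

Here $\alpha_B,\alpha_W$ are real and $K'(0)=\kappa=\E\{X_BX_W\}$, so
\[
P_1=(\alpha_B-\beta)(\alpha_W-\beta)\kappa.
\]
Thus $|P_1|\le\delta_B\delta_WJ$, and \eqref{eq:goal} follows from \eqref{eq:mixed}.

\subsection{Poissonian case}

Here $m_{BW}=\alpha_B\int(e^{ig_B}-1)(-ig_W)dy$ and $\E\{X_BX_W\}=\int g_Bg_Wdy$, so
\[
P_1=\int h_B\overline{h_W}\,dy,\qquad h_B=\alpha_B(e^{ig_B}-1)-i\beta g_B.
\]
Writing $h_B=i(\alpha_B-\beta)g_B+\alpha_B(e^{ig_B}-1-ig_B)$, we see that $|h_B|\le\delta_B|g_B|+\frac12g_B^2$. By the independence of $B$ and $W$ and Jensen's inequality,
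\begin{align*}
\E_B\E_W|P_1|\le\int(\E_B|h_B|)^2dy&\le2\int(\E_B\{\delta_B|g_B|\})^2dy+\frac12\int(\E_B\{g_B^2\})^2dy\\
&\le2\,\E_B\E_W\{\delta_B\delta_WJ\}+\frac12\E_B\int g_B^4dy.
\end{align*}
This is $O(\eps^2|\log\eps|)$ by \eqref{eq:mixed} and \eqref{eq:g}. So \eqref{eq:goal} holds in this case too, and Proposition \ref{prop:remainder} is proved. \qed

\section{The linear term, proof of Proposition \ref{prop:limit}}
\label{sec:limit}

Since $k\in L^1\cap L^2$ and $\hat R$ is bounded and continuous, Plancherel's theorem and dominated convergence give
\[
\E\{\zeta_\eps(k)^2\}=\frac1{(2\pi)^3}\int\hat R(\eps\xi)|\hat k(\xi)|^2d\xi\to\hat R(0)\|k\|_2^2.
\]
This settles the Gaussian case. In the Poissonian case $\zeta_\eps(k)=I(g_\eps)$ with $g_\eps(y)=\eps^{\frac32}\int k(\eps z)\varphi(z-y)dz$. By Young's inequality,
\[
\|g_\eps\|_{5/2}\le\eps^{\frac32-\frac65}\|\varphi\|_1\|k\|_{5/2}\to0.
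\]
Applying \eqref{eq:nearGauss} to $\theta g_\eps$ with $p=\frac52$, we conclude that $\E\{e^{i\theta\zeta_\eps(k)}\}\to\exp(-\frac12\theta^2\hat R(0)\|k\|_2^2)$ for every real $\theta$. \qed

\appendix
\section{Technical lemmas}

In this appendix $T>0$ is arbitrary, and the implied constants do not depend on $T$.

\begin{lemma}
\label{lem:mutual}
If $\rho\ge0$ is integrable, then
\[
\E_B\E_W\Big\{\Big(\int_0^T\!\!\int_0^T\rho(B_s-W_r)dsdr\Big)^2\Big\}\les\|\rho\|_1^2\,T.
\]
\end{lemma}

\begin{proof}
Let $G=\int_0^Tq_s\,ds$. Then $\|G\|_2^2=\int_0^T\int_0^T(2\pi(s+r))^{-\frac32}dsdr\les\sqrt T$. Let $p(y,z)$ be the density of $(B_s,B_{s'})$ integrated over $(s,s')\in[0,T]^2$. Separating $s<s'$ from $s'<s$, we have
\[
p(y,z)\le G(y)G(z-y)+G(z)G(y-z),
\]
so $\|p\|_{L^2(\R^6)}\le2\|G\|_2^2\les\sqrt T$. The expectation in the statement equals
\[
\int_{\R^{12}}p(y,z)\rho(y-y')\rho(z-z')p(y',z')dydzdy'dz',
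\]
which is at most $\|\rho\|_1^2\|p\|_{L^2(\R^6)}^2$ by Young's inequality in $\R^6$.
\end{proof}

\begin{lemma}
\label{lem:self}
Under Assumption \ref{ass}, $A_T=\int_0^T\int_0^sR(B_s-B_r)drds$ satisfies
\[
\E_B\big|A_T-\tfrac12\sigma^2T\big|\les\sqrt T\log(2+T).
\]
\end{lemma}

\begin{proof}
We begin with the mean. Let $a(s)=\E_B\{R(B_s)\}=(2\pi)^{-3}\int\hat R(\xi)e^{-\frac12s|\xi|^2}d\xi$. Then $\int_0^\infty a(s)ds=\frac12\sigma^2$ and $0\le a(s)\le\|R\|_1s^{-\frac32}$. Since $\E_B\{A_T\}=\int_0^T(T-s)a(s)ds$,
\[
\big|\E_B\{A_T\}-\tfrac12\sigma^2T\big|=\int_0^\infty\min(s,T)a(s)ds\les\sqrt T.
\]

Next, let $D(T)$ be the standard deviation of $A_T$. Cutting the path at time $T$ gives
\[
A_{2T}=A_T+A_T'+\int_0^T\!\!\int_0^TR(B'_s-B''_r)dsdr.
\]
Here $B'_s=B_{T+s}-B_T$ and $B''_r=B_{T-r}-B_T$ are independent Brownian motions on $[0,T]$, and $A_T'$ is the functional $A_T$ evaluated on $B'$. The first two terms are independent and have the same law. The third has $L^2$ norm $O(\sqrt T)$ by Lemma \ref{lem:mutual} with $\rho=|R|$. Hence $D(2T)\le\sqrt2D(T)+C\sqrt T$, and so
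\[
\frac{D(2T)}{\sqrt{2T}}\le\frac{D(T)}{\sqrt T}+C.
\]
For $T\le1$, the bound $|A_T|\le R(0)T^2$ gives $D(T)/\sqrt T\le R(0)$. Any larger $T$ is brought into this range by $\lceil\log_2T\rceil$ halvings. Therefore $D(T)\les\sqrt T\log(2+T)$.
\end{proof}

\begin{lemma}
\label{lem:kac}
Let $\varphi$ be bounded and integrable, and let $\ell(y)=\int_0^T|\varphi(B_s-y)|ds$. For each fixed integer $n\ge1$,
\[
\E_B\int\ell(y)^ndy\les T.
\]
\end{lemma}

\begin{proof}
For every $z\in\R^3$,
\[
\int_0^\infty\E_B|\varphi(z+B_s)|ds\le M:=\int_0^\infty\min\big(\|\varphi\|_\infty,\|\varphi\|_1s^{-\frac32}\big)ds<\infty.
\]
Write $\ell(y)^n$ as $n!$ times an integral over $0<s_1<\dots<s_n<T$. Integrating out $s_n,\dots,s_2$ in turn with the Markov property gives $\E_B\{\ell(y)^n\}\le n!M^{n-1}\E_B\{\ell(y)\}$. The claim follows because $\int\ell(y)dy=T\|\varphi\|_1$.
\end{proof}

\end{document}
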